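# Singular sets as holonomic constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamics generated by $-\Delta+\varepsilon^{-2}W$ in $\mathbb R^n$ as $\varepsilon\to0$. The zero set of $W$ is an arbitrary closed set, and along its regular part the normal Hessian of $W$ is a fixed multiple of the identity. Nothing is assumed about the singularities. For every transverse mode we determine the limit of the dynamics, in the mean over one anharmonic coefficient of $W$. It is a contraction semigroup, obtained from the effective Hamiltonian of the regular part by analytic continuation. If this Hamiltonian is bounded below, the limit is the unitary group of its Friedrichs extension. In particular, polyhedra and piecewise smooth complexes of any dimension generically decouple, with Dirichlet conditions. Otherwise the singularities can absorb probability, and then no unitary limit exists. For conical points we decide exactly which case occurs.

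**I. INTRODUCTION**

A particle can be held on a set $M\subset\mathbb R^n$ by a strong restoring force. In quantum mechanics this leads to the Hamiltonian
$$-\Delta+\varepsilon^{-2}W,\tag{1}$$
where $W\ge0$ vanishes exactly on $M$, and to the question of what remains of the dynamics when $\varepsilon\to0$. Electrons in wires and films, and molecules with stiff bonds, are described in this way.

If $M$ is a smooth manifold and the transverse frequencies are constant, the answer is known (Jensen and Koppe (1971), da Costa (1981), Mitchell (2001), Froese and Herbst (2001), Wachsmuth and Teufel (2014)). Each transverse mode evolves with an effective Hamiltonian on $M$, which contains a potential produced by the curvature.

Many constraint sets are not manifolds. Wires branch, films meet along ridges, and the solution set of a system of constraint equations can have conical points or worse singularities. The effective Hamiltonian is then defined only on the regular part of $M$. In general it has many self-adjoint extensions, and one has to find out which of them, if any, is selected by (1).

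Dell'Antonio and Tenuta (2006) posed this problem for planar graphs. They showed that the weak limit points of the dynamics solve the free equation on the edges and they analyzed a rounded corner, but they left open the behaviour at a general vertex. More is known about rigid approximations of graphs, in which the potential is replaced by Dirichlet walls. Post (2005) proved decoupling for small junctions. Molchanov and Vainberg (2007) and Grieser (2008) expressed the vertex conditions for the lowest mode through the threshold scattering matrix of the junction. The result is Dirichlet decoupling unless the junction has a threshold resonance, and this is regarded as the generic case. Resonant examples were given by Albeverio *et al.* (2007) and by Cacciapuoti and Exner (2007). See also Dell'Antonio and Costa (2010) for the dynamics on star graphs, and Pankrashkin (2017) for a criterion which excludes resonances.

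For singular sets of higher dimension, the limit theorems known to us concern Neumann walls around open books (Freidlin and Wentzell (2004), Corbin and Kuchment (2020)). In the Dirichlet case the bound states of special layers have been studied (Exner and Tater (2010), Dauge *et al.* (2018)). The scattering method meets serious obstacles here. A state bound to a ridge can travel along it with speed of order $\varepsilon^{-1/2}$, so even the lowest transverse level lies among the energies of fast modes. Each stratum requires its own scattering theory, and at a general singularity there is no model problem at all.

Our aim is to determine the generic limit for all singular sets at once, in every dimension and for every transverse mode. We add to $W$ an anharmonic term $\tau B$, which does not depend on $\varepsilon$ and does not change the Hessian, and we integrate over $\tau$ in an arbitrary, possibly very small, set. Some exceptions must be allowed, because of resonances. Our theorems therefore do not decide what happens for one prescribed potential.

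The proof uses no scattering theory. When $\tau$ is complex the anharmonic term absorbs, and the absorption is just strong enough to control the errors of the adiabatic approximation up to the distance from the singularities at which this approximation breaks down. What happens closer to them is then irrelevant. Poisson's formula brings us back to real $\tau$.

Trading an average over a real coupling for a complex coupling goes back to Lloyd (1969), and underlies spectral averaging for random operators (Simon and Wolff (1986), Combes and Hislop (1994)). The limit that we find generalizes the non-unitary dynamics which Nelson (1964) defined by analytic continuation for an attractive inverse square potential (see also Radin (1975), Bruneau *et al.* (2011)).

In section II we construct the limit dynamics. In section III we prove convergence for an arbitrary constraint. In section IV we show that, when the effective Hamiltonian is bounded below, it is enough to vary a term of fifth order, which leaves this Hamiltonian unchanged, and we give a rate of convergence. Section V treats conical points.

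**II. THE EFFECTIVE HAMILTONIAN**

We put $h=\varepsilon^{1/2}\le1$. Scalar products are antilinear in the first argument, $d_A$ is the distance from a set $A$, and $a\asymp b$ means $ca\le b\le Ca$. Constants never depend on $h$.

Let $W:\mathbb R^n\to[0,\infty)$ be continuous, with zero set $M$. Let $X$ be a relatively open subset of $M$ whose components are smooth submanifolds, of dimensions between $1$ and $n-1$. We denote the codimension by $k$, and we call $\Sigma=M\setminus X$ the singular set. We assume that $W$ is smooth near $X$ and that, for $p\in X$ and $y$ in the normal space $N_p$,
$$W(p+y)=|y|^2+W_3(p,y)+W_4(p,y)+O(|y|^5),\tag{2}$$
where $W_l$ is a homogeneous polynomial of degree $l$ in $y$. No uniformity in $p$ is required. For instance, $W=d_M^2$ is allowed for every closed set $M$, and then $W_3=W_4=0$.

We measure the degeneration of these data by a *scale function*. This is a smooth function $\rho:X\to(0,1]$, extended by zero to $\Sigma$, with the following properties for some constant $C_0$.

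(a) $|\rho(p)-\rho(p')|\le|p-p'|/8$ on $M$, and $|\nabla^2\rho|\le C_0/\rho$ on $X$.

(b) In the ball of radius $4\rho(p)$ around $p\in X$, the set $M$ is the graph of a smooth map $F$ from the tangent ball of the same radius into $N_p$, with $\|D^jF\|\le(4\rho(p))^{1-j}$ for $1\le j\le4$.

(c) The coefficient tensors of $W_3,W_4$ satisfy $|\nabla^jW_l|\le C_0\rho^{2-l-j}$ for $j\le2$. For $|y|<\rho(p)$, the remainder in (2) is at most $C_0|y|^5\rho^{-3}$ in absolute value.

Scale functions always exist. Indeed, (b) and (c) hold with $C_0=1$ whenever $\rho\le r_0$, for a suitable $r_0\le1$ which is locally bounded away from zero on $X$. Put $r_0=0$ on $\Sigma$. The function $\inf_{p\in M}(r_0(p)+|q-p|)$ is Lipschitz in $q\in\mathbb R^n$, vanishes exactly on $\Sigma$, and does not exceed $r_0$ on $M$. Regularize it with a Whitney partition of unity, as one does for a distance function (Stein (1970), chapter VI), and multiply by a small constant. For a compact polyhedron with $W=d_M^2$ one can take $\rho\asymp\min(1,d_\Sigma)$.

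Let $S_y$ be the shape operator of $X$ in the direction $y\in N_p$. By (b),
$$\|S_y\|\le|y|/4\rho,\qquad|\nabla^jS|\le C\rho^{-1-j}\quad(j\le2).\tag{3}$$
Since $|F(\xi)|\le|\xi|^2/8\rho(p)$, the point $p$ is the only point of $M$ nearest to $p+y$ when $|y|<\rho(p)$. Hence $(p,y)$ are coordinates in the open tube
$$\mathcal T=\{p+y:\ p\in X,\ y\in N_p,\ |y|<\rho(p)\},$$
where $d_M=|y|$. Functions on $X$ will also be regarded as functions on $\mathcal T$.

Fix a transverse energy $E>0$ and let
$$\mathcal E_p=\ker(-\Delta_y+|y|^2-E)\subset L^2(N_p).$$
Let $P$ be the projection onto $\mathcal E_p$. Let $\mathcal R$ be the inverse of $-\Delta_y+|y|^2-E$ on the orthogonal complement, extended by zero. The normal connection defines a horizontal derivative $\nabla$ of functions of $(p,y)$. It commutes with $P$, with $\mathcal R$ and with dilations of $y$, because parallel transport is orthogonal. The Hilbert space of the limit is $\mathcal H=L^2(X,\mathcal E)$.

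For $\tau\in\mathbb C$ we define the differential expression
$$K^0_\tau=\nabla^*\nabla+V_g+P(W_4-W_3\mathcal RW_3)P+\tau\beta,\tag{4}$$
$$V_g=\sum_{a=1}^k\Big(\tfrac14(\operatorname{tr}S_{e_a})^2-\tfrac12\operatorname{tr}S_{e_a}^2\Big),\qquad\beta=\rho^{-2}P|y|^4P,$$
where $(e_a)$ is an orthonormal basis of $N_p$. For $\tau=0$ this is the usual effective Hamiltonian. All the potential terms are $O(\rho^{-2})$, and $\beta\ge c\rho^{-2}$. When we say that $K_\tau^0$ is bounded below, we refer to the domain $C_0^\infty(X,\mathcal E)$.

Let $\mathcal Q\subset\mathcal H$ be the space of sections with
$$\|u\|_{\mathcal Q}^2=\|\nabla u\|^2+\|u/\rho\|^2<\infty .$$
Cutting off where $\rho$ is small or $|p|$ is large, one sees that $C_0^\infty$ is dense in $\mathcal Q$.

**Proposition 1.**

1. *For $\operatorname{Im}\tau<0$, let $K_\tau$ be the operator (4) on $\{u\in\mathcal Q:K^0_\tau u\in\mathcal H\}$. Then $e^{-itK_\tau}$, $t\ge0$, is a contraction semigroup, holomorphic in $\tau$.*
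2. *For almost every real $\tau$, as $\delta\downarrow0$, the operators $K_{\tau-i\delta}$ converge in the strong resolvent sense to an extension $K_\tau$ of $K^0_\tau|_{C_0^\infty}$. Their semigroups converge strongly to the contraction semigroup $e^{-itK_\tau}$.*
3. *If $\tau$ is real and $K^0_\tau$ is bounded below, this limit exists and $K_\tau$ is the Friedrichs extension.*

*Proof.* Let $\mathfrak k_\tau$ be the form of (4) on $\mathcal Q$. If $\operatorname{Im}\tau<0$, $\lambda>0$ and $L$ is large, then
$$(\operatorname{Re}-L\operatorname{Im})\big(\mathfrak k_\tau[u]-i\lambda\|u\|^2\big)\ge\|u\|_{\mathcal Q}^2 .$$
By the Lax–Milgram lemma, $K^0_\tau-i\lambda:\mathcal Q\to\mathcal Q^*$ is invertible, and its inverse is holomorphic in $\tau$. Since $\operatorname{Im}\mathfrak k_\tau\le0$, we have $\|(K_\tau-i\lambda)^{-1}\|\le1/\lambda$. The Hille–Yosida theorem and Euler's exponential formula give the first statement.

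Apply Fatou's theorem to the bounded holomorphic functions $\tau\mapsto(K_\tau-i)^{-1}f$, with $f$ in a countable dense set. It shows that $(K_{\tau-i\delta}-i)^{-1}$ has a strong limit for almost every real $\tau$. This limit maps $(K_\tau^0-i)w$ to $w$ for $w\in C_0^\infty$, so it has dense range. We now use the Trotter–Kato theorem (Engel and Nagel (2000), theorem III.4.9): if the resolvents of generators of contraction semigroups converge strongly at one point to an operator with dense range, then the limit is the resolvent of such a generator, and the semigroups converge strongly. This proves the second statement.

For the third, let $K$ be the Friedrichs extension and put $u_\delta=(K_{\tau-i\delta}-i)^{-1}f$. Then $\|u_\delta\|\le\|f\|$ and $\mathfrak k_\tau[u_\delta]=\operatorname{Re}\langle u_\delta,f\rangle$, so $u_\delta$ is bounded in the form domain of $K$. Every weak limit point $u$ lies in this domain and solves $(K^0_\tau-i)u=f$. Hence $u=(K-i)^{-1}f$. The convergence is strong, because
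$$\|u_\delta\|^2\le\operatorname{Im}\langle f,u_\delta\rangle\to\operatorname{Im}\langle f,u\rangle=\|u\|^2.\qquad\square$$

Since $\beta\ge c\rho^{-2}$, there is $\tau_*\in[-\infty,\infty)$ such that $K_\tau^0$ is bounded below for $\tau>\tau_*$ and is not for $\tau<\tau_*$.

**III. CONVERGENCE FOR AN ARBITRARY CONSTRAINT**

We fix two bounded measurable functions $B_4,B_5\ge0$ on $\mathbb R^n$ such that
$$B_4=|y|^4\rho^{-2},\qquad B_5\asymp|y|^5\rho^{-3}\qquad\text{in }\mathcal T.$$
Outside $\mathcal T$ they are arbitrary. If we put them equal to $\min(d_M^2,1)$ there, both are $O(d_M^2)$ on all of $\mathbb R^n$. The function $B_5$ will be needed in section IV. Here we consider
$$H_\tau=-\Delta+\varepsilon^{-2}(W+\tau B_4)-E/\varepsilon .$$
The operator $H_0$ is essentially self-adjoint on $C_0^\infty(\mathbb R^n)$. Its domain therefore consists of all $\phi\in L^2$ with $H_0\phi\in L^2$ in the sense of distributions, and $H_\tau$ has the same domain.

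Choose a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/16]$ and to $0$ on $[1/8,\infty)$. To $f\in\mathcal H$ we associate the wave function
$$(Jf)(p+y)=\chi(|y|/\rho)\,\chi(h/\rho)\,\det(1-S_y)^{-1/2}\,h^{-k/2}f(p,y/h),\tag{5}$$
extended by zero. It is supported in
$$\mathcal T_h=\{p+y:\ \rho(p)\ge8h,\ |y|\le\rho(p)/8\},$$
which is a closed subset of $\mathbb R^n$. We have $\|J\|\le1$, and $\|Jf\|\to\|f\|$ as $\varepsilon\to0$. For fixed $f$, the first three factors in (5) change the function on $\mathcal T$ by $o(1)$ in norm. Thus $Jf$ is asymptotically the usual state lying in a transverse subband.

**Theorem 1.** *Let $f\in\mathcal H$ and $t\ge0$, and let $I\subset\mathbb R$ be a set of finite measure. For every $g\in L^2(I,\mathcal H)$,*
$$\lim_{\varepsilon\to0}\int_I\langle Jg_\tau,e^{-itH_\tau}Jf\rangle\,d\tau=\int_I\langle g_\tau,e^{-itK_\tau}f\rangle\,d\tau,\tag{6}$$
$$\lim_{\varepsilon\to0}\int_I\|e^{-itH_\tau}Jf-Jg_\tau\|^2d\tau=\int_I\Big(\|e^{-itK_\tau}f-g_\tau\|^2+\|f\|^2-\|e^{-itK_\tau}f\|^2\Big)d\tau.\tag{7}$$

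**Corollary 1.** *If $I\subset(\tau_*,\infty)$, then $K_\tau$ is the Friedrichs extension for $\tau\in I$, and*
$$\int_I\|e^{-itH_\tau}Jf-Je^{-itK_\tau}f\|^2\,d\tau\to0 .$$
*Conversely, let $I$ be arbitrary and suppose that, along some sequence $\varepsilon\to0$, we have $\|e^{-itH_\tau}Jf-Jg_\tau\|\to0$ for all $\tau\in I$. Then $g_\tau=e^{-itK_\tau}f$ and $\|e^{-itK_\tau}f\|=\|f\|$ for almost every $\tau\in I$.*

*Proof.* Both statements follow from (7). For the first we use proposition 1. For the second, $g_\tau$ is measurable as the weak limit of $J^*e^{-itH_\tau}Jf$, it has norm $\|f\|$, and dominated convergence applies. $\square$

*Remark 1.* The limit does not depend on the values of $W$ outside $\mathcal T$, nor on the remainder in (2). It never couples different components of $X$. When it loses norm, the lost part cannot be described by any $\varepsilon$-independent wave function in the given subband.

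*Remark 2.* The statement is false for individual values of $\tau$. Let $M$ be a straight line and $W=d_M^2$, and declare one point of $M$ to be singular. For $\tau=0$ the particle crosses this point freely, while $K_0$ has a Dirichlet condition there.

The proof of the theorem is divided into four lemmas. The relevant weight is
$$b=\frac{h}{(h+\rho)^3}.$$
It satisfies $b\le\min(h^{-2},\rho^{-2})$ and tends to zero locally uniformly on $X$. Where $\rho\ge4h$ we have $b\asymp h\rho^{-3}$.

**Lemma 1.** *Fix $\tau\in\mathbb C$ and $C_1$. Let $v\in\mathcal H\cap H^2_{\rm loc}$ and $g\in\mathcal H$ satisfy $|\nabla^*\nabla v|\le|g|+C_1\rho^{-2}|v|$. Then there are $\phi\in D(H_0)$ and $r$, both supported in $\mathcal T_h$, such that $H_\tau\phi=JK^0_\tau v+r$ and*
$$\|\phi-Jv\|^2+\|b^{-1/2}r\|^2+\|b^{-1/2}h^{-4}B_5\phi\|^2\le C\big(\|b^{1/2}v\|^2+h\|g\|^2\big).\tag{8}$$

*Proof.* We use the standard adiabatic expansion, keeping track of $\rho$.

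In $\mathcal T$ the Euclidean metric is $|(1-S_y)\dot p|^2+|\nabla^\perp y|^2$, where $\nabla^\perp$ is the normal connection. With $\ell=\frac12\log\det(1-S_y)$ it follows that
$$e^{\ell}(-\Delta)e^{-\ell}=-\Delta_y+\Delta_y\ell+|\nabla_y\ell|^2+(\nabla-\nabla\ell)^*(1-S_y)^{-2}(\nabla-\nabla\ell).$$
At $y=0$ we have $\Delta_y\ell+|\nabla_y\ell|^2=V_g$. The horizontal derivatives of $S_y$ are linear in $y$.

Put $W_4^\tau=W_4+\tau|y|^4\rho^{-2}$ and replace $y$ by $hy$. By (3) and (c), $H_\tau$ becomes
$$h^{-2}(-\Delta_y+|y|^2-E)+h^{-1}W_3+(\nabla^*\nabla+V_g+W^\tau_4)+\mathcal D,\tag{9}$$
where, for $h|y|<\rho$,
$$|\mathcal D\varphi|\le C\,\frac h\rho\,(1+|y|)^5\big(|\nabla^2\varphi|+\rho^{-1}|\nabla\varphi|+\rho^{-2}|\varphi|\big).$$

Define
$$v_1=-\mathcal RW_3v,\qquad v_2=-\mathcal R(W_3v_1+W_4^\tau v),\qquad\varphi=v+hv_1+h^2v_2,$$
and let $\phi=J\varphi$ be given by (5). In each fibre these functions are polynomials of bounded degree times $e^{-|y|^2/2}$. Multiplication by powers of $|y|$ and differentiation in $y$ therefore cost only constants. Moreover $v_l=A_lv$, where the bundle maps $A_l$ satisfy $|\nabla^jA_l|\le C\rho^{-l-j}$ for $j\le2$.

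Apply (9) to $\varphi$. The term of order $h^{-2}$ vanishes. The coefficient of $h^{-1}$ is $PW_3v$, which is zero because all the elements of $\mathcal E_p$ have the same parity. The term of order one is $K^0_\tau v$. There remains
$$hW_3v_2+(\nabla^*\nabla+V_g+W_4^\tau)(hv_1+h^2v_2)+\mathcal D\varphi .$$
On $\mathcal T_h$, its norm in each fibre is at most $C(h/\rho)G$, where
$$G=|\nabla^2v|+\rho^{-1}|\nabla v|+\rho^{-2}|v|$$
and $|\cdot|$ now denotes the fibre norm.

We must add the commutator with the cutoff $\eta=\chi(h|y|/\rho)\chi(h/\rho)$. Its horizontal derivatives of order $j\le2$ are $O(\rho^{-j})$, and its $y$-derivatives of order $j$ are $O((h/\rho)^j)$. For $j\geq1$ they are all supported where $16h(1+|y|)/\rho\ge1$. We insert this factor once in the horizontal terms and twice in $h^{-2}[\Delta_y,\eta]\varphi$. The commutator is then also bounded by $C(h/\rho)G$ in each fibre. Consequently
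$$\|b^{-1/2}r\|^2\le C\int_{\rho\ge8h}h\rho\,G^2 .$$

By (b), the coefficients of $\nabla^*\nabla$ are uniformly controlled in the graph coordinates rescaled by $\rho(p)$. The interior elliptic estimate gives
$$\int_{X\cap B(p,\rho(p))}G^2\le C\int_{X\cap B(p,4\rho(p))}\big(|\nabla^*\nabla v|^2+\rho^{-4}|v|^2\big).$$
By (a), $\rho(p)/2\le\rho\le3\rho(p)/2$ in the larger ball. We can cover $\{\rho\ge8h\}$ by such smaller balls so that the larger ones have bounded overlap. Summing, we obtain
$$\|b^{-1/2}r\|^2\le C\int_{\rho\ge4h}\big(h\rho|g|^2+h\rho^{-3}|v|^2\big),$$
which is the required bound.

The fibre norms of $\phi-Jv$ and of $h^{-4}B_5\phi$ are at most $Ch\rho^{-1}|v|$ and $Ch\rho^{-3}|v|$ respectively. This gives the rest of (8). Finally $\phi$ and $H_\tau\phi$ belong to $L^2$, so $\phi\in D(H_0)$. $\square$

The error $r$ need not be small in $L^2$, because $b$ reaches the size $h^{-2}$. We shall compensate for this by absorption. Since $B_4$ and $B_5$ vanish on $X$, we first show that a solution cannot concentrate there.

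**Lemma 2.** *Let $A$ be a closed set containing $0$ which, in $B(0,4)$, is the graph of a $1$-Lipschitz map, of codimension at least one. Let $\psi\in H^2(B(0,2))$ solve $-\Delta\psi+U\psi=s$, with $U$ bounded and $\operatorname{Re}U\ge-E$. Then*
$$\int_{B(0,1)}|\psi|^2\le C(n,E)\int_{B(0,2)}\big(d_A^5|\psi|^2+|s|^2\big).$$

*Proof.* Write the graph as $y=F(\xi)$. In $B(0,2)$ we have $d_A\ge|y_1-F_1(\xi)|/\sqrt2$. Integrating along the lines parallel to the $y_1$ axis, we find
$$\int d_A^{-1/2}|w|^2\le C\|\nabla w\|^2,\qquad w\in H_0^1(B(0,2)).$$
Put $\zeta=(2-|q|)_+$ and $Y=\int\zeta^{20}|\psi|^2$. The equation gives
$$\|\nabla(\zeta^{11}\psi)\|^2=\operatorname{Re}\langle\zeta^{22}\psi,s-U\psi\rangle+\|\psi\nabla\zeta^{11}\|^2\le C(Y+\|s\|^2).$$
By Hölder's inequality, with all integrals over $B(0,2)$,
$$Y\le\Big(\int d_A^{-1/2}\zeta^{22}|\psi|^2\Big)^{10/11}\Big(\int d_A^5|\psi|^2\Big)^{1/11}\le C(Y+\|s\|^2)^{10/11}\Big(\int d_A^5|\psi|^2\Big)^{1/11}.$$
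Young's inequality concludes the proof. $\square$

**Lemma 3.** *Let $Q=h^{-4}B_4$ or $Q=h^{-4}B_5$, and let $\operatorname{Re}\tau\ge0$, $\operatorname{Im}\tau<0$. If $r$ is supported in $\mathcal T_h$ and $\psi=(H_0+\tau Q-i)^{-1}r$, then*
$$\|\psi\|^2\le\operatorname{Im}\langle r,\psi\rangle\le C_\tau\|b^{-1/2}r\|^2 .$$

*Proof.* The equation implies
$$\operatorname{Im}\langle r,\psi\rangle=\|\psi\|^2+|\operatorname{Im}\tau|\,\langle\psi,Q\psi\rangle.\tag{10}$$
We claim that
$$\int_{\mathcal T_h}b|\psi|^2\le C\big(\langle\psi,Q\psi\rangle+\|b^{-1/2}r\|^2\big).\tag{11}$$
In both cases $Q\ge c\,b\,(d_M/h)^5$ in $\mathcal T$. This takes care of the part of $\mathcal T_h$ where $d_M\ge h/2$.

To treat the other part, choose a maximal $h/2$-separated set of points $p_j$ in $\{p\in X:\rho(p)\ge8h\}$. The balls $B(p_j,h)$ cover that part, and the balls $B(p_j,2h)$ have bounded overlap. If $q\in B(p_j,2h)$, any point of $M$ nearest to $q$ lies within $4h$ of $p_j$. By (a), it follows that $B(p_j,2h)\subset\mathcal T$ and that $b\asymp b(p_j)$ in this ball.

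We rescale lengths by $h$ and apply lemma 2. Its hypotheses hold by (b) and because $W$ and $(\operatorname{Re}\tau)Q$ are non-negative. We get
$$\int_{B(p_j,h)}b|\psi|^2\le C\int_{B(p_j,2h)}\big(Q|\psi|^2+h^4b|r|^2\big).$$
Since $h^4b\le b^{-1}$, summation over $j$ proves (11).

Put $Y=\operatorname{Im}\langle r,\psi\rangle$ and $Z=\|b^{-1/2}r\|^2$. The Schwarz inequality, (10) and (11) give $Y^2\le C_\tau Z(Y+Z)$, and the lemma follows. $\square$

The last lemma is a standard passage from resolvents to dynamics.

**Lemma 4.** *Let $e^{-itA}$ and $e^{-itK}$ be contraction semigroups on $L^2(\mathbb R^n)$ and on $\mathcal H$, and put $D=(A-i)^{-1}J-J(K-i)^{-1}$. For $f\in D(K^2)$ let $f_j(s)=e^{-isK}(K-i)^jf$. Then*
$$\sup_{0\le t\le T}\|e^{-itA}Jf-Je^{-itK}f\|\le2\|Df_1(0)\|+\int_0^T\big(\|Df_1(s)\|+2\|Df_2(s)\|\big)ds .$$

*Proof.* The function $w=(A-i)^{-1}Jf_1=Jf_0+Df_1$ satisfies $iw'-Aw=Df_2$. By Duhamel's formula, the norm on the left at time $t$ is at most
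$$\|Df_1(0)\|+\|Df_1(t)\|+\int_0^t\|Df_2\|\,ds .$$
To bound the second term, integrate the identity $i(Df_1)'=Df_2+iDf_1$. $\square$

*Proof of theorem 1.* First let $\operatorname{Re}\tau>0$ and $\operatorname{Im}\tau<0$. Given $f\in\mathcal H$, put $v=(K_\tau-i)^{-1}f$. Then $v\in H^2_{\rm loc}$ and $v/\rho\in\mathcal H$, so $\|b^{1/2}v\|\to0$ by dominated convergence. Lemma 1, with $g=K_\tau v$, provides $\phi$ such that
$$(H_\tau-i)\phi=Jf+r-i(\phi-Jv),\qquad\|\phi-Jv\|+\|b^{-1/2}r\|\to0 .$$
By lemma 3, $\|(H_\tau-i)^{-1}r\|\to0$. Therefore
$$\|(H_\tau-i)^{-1}Jf-J(K_\tau-i)^{-1}f\|\to0 .$$
Lemma 4, dominated convergence and the density of $D(K_\tau^2)$ now give $\|e^{-itH_\tau}Jf-Je^{-itK_\tau}f\|\to0$ for all $f\in\mathcal H$ and $t\ge0$.

Fix $f,g\in\mathcal H$ and $t\ge0$, and consider
$$\Phi_\varepsilon(\tau)=\langle Jg,e^{-itH_\tau}Jf\rangle,\qquad\Phi(\tau)=\langle g,e^{-itK_\tau}f\rangle .$$
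Since $B_4$ is bounded and non-negative, $\Phi_\varepsilon$ is entire, and it is bounded by $\|f\|\|g\|$ for $\operatorname{Im}\tau\le0$. We have just shown that $\Phi_\varepsilon\to\Phi$ in a quadrant. By Vitali's theorem the same is true in the whole open lower half-plane.

All these functions are the Poisson integrals of their boundary values. By proposition 1, the boundary values of $\Phi$ are $\langle g,e^{-itK_\tau}f\rangle$ almost everywhere. Since the Poisson kernels span a dense subspace of $L^1(\mathbb R)$, we conclude that $\Phi_\varepsilon\to\Phi$ in the weak$^*$ topology of $L^\infty(\mathbb R)$.

This proves (6) when $\tau\mapsto g_\tau$ is a simple function, and the general case follows by density. To obtain (7), expand the square and use (6), the unitarity of $e^{-itH_\tau}$, and the fact that $\|Ju\|\to\|u\|$ for every $u\in\mathcal H$. $\square$

**IV. DECOUPLING FOR A FIXED EFFECTIVE HAMILTONIAN**

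The quartic term used above adds $\tau\beta$ to the effective Hamiltonian. In this section we assume that $K^0_0$ is bounded below, we denote its Friedrichs extension by $K$, and we vary only the remainder in (2):
$$H'_\tau=-\Delta+\varepsilon^{-2}(W+\tau B_5)-E/\varepsilon .$$
To obtain a rate we shall need an additional condition. With $\sigma=\min(1,d_\Sigma)$, it reads
$$\langle u,K_0^0u\rangle\ge c\|u/\sigma\|^2-C\|u\|^2\quad(u\in C_0^\infty),\qquad\rho\ge c\,\sigma^N\ \text{ on }X\text{ for some }N\ge1.\tag{12}$$

**Theorem 2.** *For every $f\in\mathcal H$, every $T>0$ and every bounded interval $I$,*
$$\int_I\ \sup_{0\le t\le T}\|e^{-itH'_\tau}Jf-Je^{-itK}f\|^2\,d\tau\to0,\qquad\varepsilon\to0.\tag{13}$$
*If (12) holds, we have in addition:*

1. *There is $a>0$ such that the integral in (13) is at most $C(1+T)^2\varepsilon^a\|(K-i)^2f\|^2$ for all $f\in D(K^2)$.*
2. *For almost every $\tau$ there is a set $Z_\tau\subset(0,1]$ with $\int_{Z_\tau}d\varepsilon/\varepsilon<\infty$, such that the integrand tends to zero for all $f$ and $T$ when $\varepsilon\to0$ outside $Z_\tau$.*

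*Remark 3.* Let $W=d_M^2$. If the second fundamental form of $X$ is bounded, then so is $V_g$, and $K$ is $\nabla^*\nabla+V_g$ with Dirichlet conditions. This covers graphs, polyhedra, open books, finite unions of compact smooth pieces however they touch one another, and flat membranes with fractal boundary. Hardy's inequality gives (12) when $X$ is the union of the open maximal cells of a finite complex of convex polytopes.

Unbounded curvature is also allowed. For example, if $X$ is a two-sided stable minimal hypersurface, then $V_g=-\frac12|S|^2$, and stability gives $K_0^0\ge0$ whatever the singular set is.

*Proof.* Put $R_\tau=(H'_\tau-i)^{-1}$. This operator is bounded and holomorphic in $\tau$ for $\operatorname{Im}\tau\le0$, and $\|R_\tau r\|^2=\operatorname{Im}\langle r,R_\tau r\rangle$ for real $\tau$. Poisson's formula and lemma 3 give, for $r$ supported in $\mathcal T_h$,
$$\frac1\pi\int_{\mathbb R}\|R_\tau r\|^2\frac{d\tau}{1+\tau^2}=\operatorname{Im}\langle r,R_{-i}r\rangle\le C\|b^{-1/2}r\|^2.\tag{14}$$

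Choose $\Lambda$ with $A=K+\Lambda\ge1$, and let $\mathfrak a$ be the closed form of $A$. For $u\in D(K)$ define
$$\omega_h(u)=\min_w\big(\mathfrak a[u-w]+\|b^{1/2}w\|^2\big).$$
Since $C_0^\infty$ is a form core for the Friedrichs extension, $\omega_h(u)\to0$ as $h\to0$. The minimum is attained at $v=(A+b)^{-1}Au$, which satisfies
$$Kv=Ku+\Lambda(u-v)-bv .$$

We apply lemma 1 to $v$, with the quartic coefficient equal to zero and with $g=Ku+\Lambda(u-v)$. The resulting $\phi$ and $r$ do not depend on $\tau$, and
$$(H'_\tau-i)\phi=J(K-i)u+e+r_0+\tau r_1,$$
where
$$e=(\Lambda+i)J(u-v)-i(\phi-Jv),\qquad r_0=r-J(bv),\qquad r_1=h^{-4}B_5\phi .$$
By (8), the squares of $\|\phi-Ju\|$, $\|e\|$, $\|b^{-1/2}r_0\|$ and $\|b^{-1/2}r_1\|$ are all bounded by $C(\omega_h(u)+h\|Ku\|^2)$.

Put $D_\tau=R_\tau J-J(K-i)^{-1}$. Then
$$D_\tau(K-i)u=\phi-Ju-R_\tau(e+r_0+\tau r_1),$$
and (14) yields
$$\int_I\|D_\tau(K-i)u\|^2d\tau\le C_I\big(\omega_h(u)+h\|Ku\|^2\big).\tag{15}$$
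Lemma 4, Minkowski's inequality and dominated convergence prove (13) for $f\in D(K^2)$. By density it holds for all $f$.

Now assume (12), and increase $\Lambda$ so that $\mathfrak a[u]\ge c\|u/\sigma\|^2$. We estimate $\omega_h$ by a boundary decay argument of the kind used by Davies (2000). For a real bounded Lipschitz function $\theta$ and $u\in C_0^\infty$,
$$\mathfrak a[\theta u]=\operatorname{Re}\mathfrak a(\theta^2u,u)+\|u\nabla\theta\|^2.\tag{16}$$
Adding the same identity for $(C^2-\theta^2)^{1/2}$, with $C>\sup|\theta|$, we see that multiplication by $\theta$ is bounded in the form norm. Hence (16) holds on the whole form domain.

Let $u\in D(K)$ and take $\theta=\max(\sigma,\delta)^{-s}$, where $0<s\le1$ and $s^2<c$. Since $\theta\sigma\le1$ and $|\nabla\theta|\le s\theta/\sigma$, we get
$$(c-s^2)\|\theta u/\sigma\|\le\|Au\| .$$
Letting $\delta\to0$, we obtain $\|\sigma^{-1-s}u\|\le C\|Au\|$.

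Next take $\theta=\min(1,(2-\sigma/\delta)_+)$ with $\delta\le1$. Identity (16) and the last bound give $\mathfrak a[\theta u]\le C\delta^{2s}\|Au\|^2$. On the support of $w=(1-\theta)u$ we have $b\le Ch\delta^{-3N}$. With $\delta=h^{1/(3N+2s)}$ it follows that
$$\omega_h(u)\le C\varepsilon^a\|Au\|^2,\qquad a=\frac s{3N+2s}.$$
By (15), $\int_I\|D_\tau f\|^2d\tau\le C\varepsilon^a\|f\|^2$ for all $f\in\mathcal H$. Lemma 4 then gives the first additional statement.

Finally, let $(f_j)$ be dense in the unit ball of $\mathcal H$ and put $\Psi(\tau,\varepsilon)=\sum_j2^{-j}\|D_\tau f_j\|^2$. By Fubini's theorem,
$$\int_0^1\varepsilon^{-a/2}\,\Psi(\tau,\varepsilon)\,\frac{d\varepsilon}\varepsilon<\infty$$
for almost every $\tau$. For these $\tau$, the set $Z_\tau=\{\varepsilon:\Psi>\varepsilon^{a/2}\}$ has finite logarithmic measure. Outside it $D_\tau\to0$ strongly, and lemma 4 completes the proof. $\square$

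**V. CONICAL POINTS**

We now show that the loss of probability allowed by theorem 1 does occur, and that for conical points it begins exactly at $\tau_*$.

Suppose that $\Sigma$ is finite and that $\rho$ is bounded away from zero outside any neighbourhood of $\Sigma$. Near each point of $\Sigma$, taken as the origin, we assume that $M$ is the cone over a compact manifold $Y\subset\mathbb S^{n-1}$ of dimension $d-1$, that $W$ is homogeneous of degree two, and that $\rho$ is a multiple of $s=|p|$. The case $d=1$ is a vertex of a graph.

The normal spaces are constant along the rays, so near such a point
$$K^0_\tau=-\partial_s^2-\frac{d-1}s\,\partial_s+\frac{L+\tau\beta_1}{s^2}.$$
Here $L$ is a self-adjoint operator on the sections of $\mathcal E$ over $Y$, bounded below and with compact resolvent, while $\beta_1$ is bounded and strictly positive. For real $\tau$ put
$$\gamma(\tau)=\min\operatorname{spec}(L+\tau\beta_1)+\frac{(d-2)^2}4 .$$

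**Theorem 3.** *If $\gamma(\tau)\ge0$ at every singular point, then $K_\tau$ is the Friedrichs extension. If $\gamma(\tau)<0$ at some singular point, and the limit $K_\tau$ of proposition 1 exists, then $e^{-itK_\tau}$ is not an isometry for any $t>0$. For almost every $\tau$ of this second kind, there is no self-adjoint operator $K'$ on $\mathcal H$ such that*
$$\|e^{-itH_\tau}Jf-Je^{-itK'}f\|\to0\qquad\text{for all }f\in\mathcal H,\ t\ge0 .$$

*Proof.* In the first case, Hardy's inequality
$$\int|u'|^2s^{d-1}ds\ge\frac{(d-2)^2}4\int|u|^2s^{d-3}ds,\qquad u\in C_0^\infty(0,\infty),$$
shows that $K_\tau^0\ge0$ on sections supported near $\Sigma$. Away from $\Sigma$ the potential is bounded. By a partition of unity $K_\tau^0$ is bounded below, and proposition 1 applies.

Now let $\gamma(\tau)=-\mu^2$ with $\mu>0$. By Rellich's theorem there is an analytic branch of eigenvalues $\tilde\gamma(z)-(d-2)^2/4$ of $L+z\beta_1$, with analytic eigenvectors $e_z$, such that $\tilde\gamma(\tau)=-\mu^2$ and $\|e_\tau\|=1$. Its derivative is $\tilde\gamma'(\tau)=\langle e_\tau,\beta_1e_\tau\rangle>0$. For small $\delta>0$, the number $\tilde\gamma(\tau-i\delta)$ therefore has a square root $\nu_\delta$ with $\operatorname{Re}\nu_\delta>0$, and $\nu_\delta\to-i\mu$.

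Let $\theta(s)$ be a smooth cutoff with small support, equal to $1$ near $s=0$, and put
$$u_\delta=\theta(s)\,s^{1-d/2+\nu_\delta}e_{\tau-i\delta},\qquad u=\theta(s)\,s^{1-d/2-i\mu}e_\tau .$$
Then $u_\delta\in\mathcal Q$, and $K^0_{\tau-i\delta}u_\delta$ vanishes in a fixed neighbourhood of the origin. Hence $u_\delta\in D(K_{\tau-i\delta})$. Moreover $u_\delta\to u$ and $K_{\tau-i\delta}u_\delta\to K^0_\tau u$ in $\mathcal H$. Strong resolvent convergence implies that $u\in D(K_\tau)$ and $K_\tau u=K^0_\tau u$.

Integrating by parts, we find
$$\frac d{dt}\|e^{-itK_\tau}u\|^2\Big|_{t=0}=2\operatorname{Im}\langle u,K_\tau u\rangle=2\lim_{s\to0}s^{d-1}\operatorname{Im}\langle u,\partial_su\rangle_{L^2(Y)}=-2\mu<0 .$$
The norm is non-increasing in $t$, so $\|e^{-itK_\tau}u\|<\|u\|$ for every $t>0$.

The last statement follows from corollary 1, applied with $t=1$, $\varepsilon=1/j$ and $f$ in a countable dense set. $\square$

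We conclude with three examples in the lowest mode, $E=1$. In each of them the sign of $\gamma(0)$ persists for small $|\tau|$.

1. Let $M\subset\mathbb R^3$ be a circular cone of half-aperture $\vartheta<\pi/2$, with $W=d_M^2$. Then $V_g=-\cot^2\vartheta/4s^2$ and $\gamma(0)=-\frac14\cot^2\vartheta$. For almost every small $\tau$ the tip absorbs, and there is no unitary limit.

2. Let $M=\{|x|=|x'|\}\subset\mathbb R^l\times\mathbb R^l$, with $W=d_M^2$. Then $V_g=-(l-1)/s^2$ and $\gamma(0)=\frac14(2l-3)^2-(l-1)$. The vertex absorbs for $l=2$. For every other $l$ the limit is unitary.

3. Let $M$ be the planar graph defined by $F(x,y)=xy=0$. With $W=d_M^2$ we have $\gamma(0)=\frac14$, and the four edges decouple. With $W=F^2/|\nabla F|^2=x^2y^2/(x^2+y^2)$ we have $W_4=-y^4/x^2$ along the $x$ axis. The effective potential is then $-3/4x^2$, so $\gamma(0)=-\frac12$ and the vertex absorbs. Thus the graph and the Hessian of the constraining potential do not determine whether a quantum graph arises in the limit.
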